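\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\upi}{\underline{\pi}}
\newcommand{\uR}{\underline{R}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\numberwithin{equation}{section}

\title{Realizing Tambara Functors by a Bar Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ullman showed that Tambara functors for a finite group are equivalent to the homotopy category of Eilenberg MacLane commutative ring spectra. We give a short proof, which includes the point-set functoriality of the realization and the classification of maps out of connective rings. The only calculation is that of $\upi_0$ of a free commutative ring spectrum, which we read off from spaces of labelled orthonormal sets. A single bar construction then produces both the spectra and the maps.
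\end{abstract}

\maketitle

\section{Introduction and Statement of the Theorems}\label{sec:intro}

Fix a finite group $G$. The zeroth homotopy groups of a commutative orthogonal ring $G$-spectrum are related by restrictions, transfers and norms, and Brun~\cite{Bru} showed that these operations satisfy the axioms of Tambara~\cite{Tam}. Ullman proved that this structure classifies the rings with no other homotopy groups. We give a new proof of his result, which consists of the following three statements \cite[Theorems~5.1--5.3]{Ull}.

\begin{thm}
\textup{[\ref{thm:realize}]} Each Tambara functor is $\upi_0$ of an Eilenberg MacLane commutative ring spectrum, which can be chosen cofibrant, fibrant and strictly functorial.
\end{thm}

\begin{thm}
\textup{[\ref{thm:maps}]} Let $X$ and $E$ be commutative ring spectra, with $X$ connective and $E$ Eilenberg MacLane. Each map of Tambara functors $\upi_0X\to\upi_0E$ is induced by exactly one map $X\to E$ in the homotopy category of commutative rings.
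\end{thm}

\begin{thm}
\textup{[\ref{thm:equiv}]} On the Eilenberg MacLane objects of that homotopy category, $\upi_0$ is an equivalence onto Tambara functors.
\end{thm}

The spectrum realizing a Tambara functor $\uR$ will be given by the formula
\[
 B\uR=\big|\,[n]\mapsto P(UP)^n\uR\,\big|.
\]
Here $U$ sends a fibrant ring to the list of its fixed point infinite loop spaces, one for each subgroup, and $P$ is a fibrant version of the free commutative ring on such a list. The formula makes sense because $\upi_0PK$ is the free Tambara functor on $\pi_0K$. To see this we observe that, in level $V$, a free commutative ring is the $V$-fold suspension of a space of labelled orthonormal subsets of $V$. A fixed point of that space is a finite set with a group action and equivariant labels, and its homotopy class is the norm of its labels.

Ullman's proof is by generators and relations. He calculates $\upi_0$ of the free ring on a finite $G$-set by induction on $G$, comparing symmetric powers with extended powers and analyzing the cells of $E_G\Sigma_n$. He then compares coproducts and pushouts of ring spectra with those of Tambara functors, and finally takes a multiplicative Postnikov section. Our argument needs none of these steps: there is no induction on the group, and there are no extended powers, derived norms, K\"unneth isomorphisms, pushouts of Tambara functors or Postnikov sections.

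A second route passes through higher category theory. Cnossen, Haugseng, Lenz and Linskens~\cite{CHLL} identify connective normed $G$-spectra with space-valued Tambara functors (see also Fan~\cite{Fan}), and Lenz, Linskens and P\"utzst\"uck~\cite{LLP} identify normed $G$-spectra with strictly commutative ones. These theorems say much more than Ullman's, and they require a substantial amount of parametrized higher algebra. We do not use them.

The individual techniques below have precedents. The bar construction is that of Beck~\cite{Bec} and May~\cite{May}; its use in recognition principles is axiomatized by Kong, May and Zou~\cite{KMZ}. Bachmann~\cite{Bac} proves a motivic analogue of Ullman's theorem by comparing monads. The treatment of free rings as suspension spectra of orthogonal spaces is familiar from the global setting of Schwede~\cite{Sch}. The fibrant replacement monad is due to Garner~\cite{Gar} and Nikolaus~\cite{Nik}. Our contribution is to assemble these into a direct proof.

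Besides the model structure on commutative rings and the Tambara structure on $\upi_0$, which occur in the statements, we quote only classical results: Tambara's theorem on group completion, the tom Dieck splitting in degree zero, and the basic properties of good simplicial spaces. Each is stated where it is needed.

Section~\ref{sec:tambara} lists additive generators of free Tambara functors, and Section~\ref{sec:rings} sets up $P$ and $U$. Free rings are calculated in Section~\ref{sec:free} and the bar construction in Section~\ref{sec:bar}. The theorems follow in Section~\ref{sec:main}.

We write $Tamb(G)$ for the category of Tambara functors and $comm_G$ for that of commutative orthogonal ring $G$-spectra, which we call \emph{rings}. Homotopy groups are formed in a complete universe. A ring is \emph{connective} if $\upi_q=0$ for $q<0$, and \emph{Eilenberg MacLane} if $\upi_q=0$ for $q\neq0$. A \emph{family} of sets or simplicial sets is a collection $K=(K_H)$ indexed by the subgroups of $G$, with no further structure.

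\section{Free Tambara Functors}\label{sec:tambara}

A semi-Tambara functor assigns a set to each finite $G$-set, turning disjoint unions into products, and a restriction $r_f$, transfer $t_f$ and norm $n_f$ to each $G$-map $f$. These are functorial and obey two rules. The pullback rule rewrites a composite $r\,t$ as $t\,r$, and $r\,n$ as $n\,r$. The distributive law rewrites $n\,t$ as $t\,n\,r$. A Tambara functor is one for which addition, the transfer along fold maps, has inverses. See~\cite{Tam} or~\cite{Str} for details. Tambara's theorem on group completion says that the inclusion of Tambara functors in semi-Tambara functors has a left adjoint, given by levelwise additive group completion (\cite[Section~6]{Tam}, \cite[Section~13]{Str}).

We use the same letter for a Tambara functor $\uR$ and for its underlying family of sets $(\uR(G/H))$. Since (semi-)Tambara functors are defined by operations and equations, there is a free one on any family of sets $D$. Let $\TT(D)$ be the free Tambara functor, and form the $G$-set
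\[
 T=\coprod_H G/H\times D_H .
\]
A $G$-map $f:A\to T$ with $A$ finite gives an element $x_f\in\TT(D)(A)$: on an orbit that maps to $G/H\times\{d\}$, it is the restriction of the generator $d$.

Now take a subgroup $L$, a finite $L$-set $A$ and an $L$-map $\lambda:A\to T$. We write $x_\lambda\in\TT(D)(G\times_LA)$ for the element given by the adjoint $G$-map, and define the \emph{monomial}
\[
 m(A,\lambda)\in\TT(D)(G/L)
\]
to be the norm of $x_\lambda$ along $G\times_LA\to G/L$. By the pullback rule it depends only on the isomorphism class of $A$ over $T$, and conjugating the triple $(L,A,\lambda)$ by an element of $G$ conjugates the monomial.

\begin{lem}\label{lem:span}
The abelian group $\TT(D)(G/H)$ is generated by the transfers $t_L^H\,m(A,\lambda)$ with $L\subseteq H$.
\end{lem}

\begin{proof}
In the free semi-Tambara functor on $D$, consider the elements of the form $t_kn_jx_f$. They include the generators, they are closed under disjoint union, and by the two rules they are closed under restrictions, transfers and norms. So every element has this form. By Tambara's theorem these elements generate $\TT(D)$ additively. For such an element at $G/H$, split the source of $k$ into orbits. Each orbit is isomorphic over $G/H$ to some $G/L$ with $L\subseteq H$, and its preimage under $j$ has the form $G\times_LA$.
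\end{proof}

\section{A Monad for Commutative Ring $G$-Spectra}\label{sec:rings}

As in~\cite{Ull}, we give $comm_G$ the model structure lifted from the positive stable $\SSS$ model structure of Stolz (\cite{Sto}, \cite{BDS}; compare~\cite{BM}). Its weak equivalences are the $\upi_*$-isomorphisms. Let $\CC$ be the free ring functor, and $F_1S^1$ the free orthogonal spectrum on $S^1$ in level $\RR$. We use the following standard properties.
\begin{enumerate}
\item[(a)] The model structure is cofibrantly generated. A map from the domain of a generator to the colimit of a sequence of cofibrations factors through a finite stage.
\item[(b)] The functor $Z\mapsto\CC(F_1S^1\wedge Z_+)$ takes relative $G$-CW complexes to cofibrations. Fibrant rings are positive $\Omega$-$G$-spectra.
\item[(c)] Cofibrations have the homotopy extension property as maps of spectra, so they are levelwise closed inclusions. A cofibrant ring $X$ is $\SSS$-cofibrant as a spectrum, so the spaces $X(V)^H$ are well based.
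\end{enumerate}

We also recall how the norms of $\upi_0X$ are defined (\cite{Bru}, \cite[Section~2.3]{HHR}), in the one case we need. Let $A$ be a finite $L$-set. An $L$-map $u:A\to\Omega X(\RR)$ represents an element of $\upi_0X(G\times_LA)$, and the norm of this element in $\pi_0^LX$ is represented by the $L$-map
\begin{equation}\label{eq:norm}
 S^{\RR^A}=\bigwedge_{a\in A}S^1\xrightarrow{\ \bigwedge u(a)\ }\bigwedge_{a\in A}X(\RR)\xrightarrow{\ \text{multiply}\ }X(\RR^A).
\end{equation}

Let $\cS$ be the category of families of simplicial sets. Families of sets are regarded as discrete objects of $\cS$. For $K\in\cS$ and a ring $X$, put
\[
 Z_K=\coprod_H G/H\times|K_H|,\qquad \CC[K]=\CC(F_1S^1\wedge (Z_K)_+),
\]
\[
 (UX)_H=\Sing\Omega\big(X(\RR)^H\big).
\]
Then $\CC[-]$ is left adjoint to $U$. By (b), it takes monomorphisms to cofibrations, and for fibrant $X$ we have $\pi_q(UX)_H=\pi_q^HX$ for all $q\geq0$.

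To stay among fibrant rings we use the device of~\cite{Gar} and \cite[Section~2]{Nik}. A \emph{horn} in $X$ is a generating trivial cofibration together with a map from its domain to $X$, and a \emph{filler} is an extension to its codomain. Let $\cA$ be the category of rings with a chosen filler for each horn, and ring maps preserving the choices. All its objects are fibrant.

\begin{lem}\label{lem:Q}
The forgetful functor $\cA\to comm_G$ has a left adjoint $Q$. The unit $X\to QX$ is a trivial cofibration, and $Q$ takes cofibrations to cofibrations of rings.
\end{lem}

\begin{proof}
We recall the argument from~\cite{Nik}. Put $X_0=X$, and form $X_{i+1}$ from $X_i$ by attaching a filler for each horn that has not yet been assigned one. Let $QX$ be the colimit. By (a) and (c), every horn in $QX$ is assigned exactly one filler. A ring map from $X$ to an object of $\cA$ extends in exactly one way that preserves fillers, so $Q$ is the left adjoint. The unit is a trivial cofibration by construction.

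Given a cofibration $X\to Y$, run the same process on the pushout $QX\amalg_XY$, with the horns in $QX$ keeping their fillers. The result has the universal property of $QY$. Hence $QX\to QY$ is the composite of the cofibrations $QX\to QX\amalg_XY\to QY$.
\end{proof}

Setting $PK=Q\CC[K]$, we obtain an adjunction
\[
 P:\cS\rightleftarrows\cA:U,
\]
with unit $\eta$ and counit $\epsilon$. The rings $PK$ are cofibrant, and $P$ takes monomorphisms to cofibrations. Let $M=UP$ be the associated monad on $\cS$. For $X\in\cA$, the family $UX$ is an $M$-algebra with action $U\epsilon$.

\section{The Free Commutative Ring Spectrum on a Family}\label{sec:free}

The map $K\to U\CC[K]$ gives a map of families $\pi_0K\to\upi_0\CC[K]$, which extends to a map of Tambara functors
\[
 \psi:\TT(\pi_0K)\to\upi_0\CC[K]\cong\upi_0PK.
\]
For finite discrete $K$, the next result is \cite[Theorem~4.3]{Ull}. Like Ullman, we construct a surjection in the opposite direction; ours is defined directly on fixed points.

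\begin{thm}\label{thm:free}
For every $K\in\cS$, the ring $PK$ is connective and $\psi$ is an isomorphism.
\end{thm}

We use the following consequence of the tom Dieck splitting (\cite[Section~V.11]{LMS}, \cite[Theorem~3.3.15]{Sch}). For any $G$-space $Y$, the spectrum $\Sigma^\infty Y_+$ is connective, and $\pi_0^H\Sigma^\infty Y_+$ is free abelian on the classes $t_L^H[y]$, one for each $H$-conjugacy class of pairs consisting of a subgroup $L\subseteq H$ and a path component $[y]$ of $Y^L$.

\begin{proof}
Write $Z=Z_K$ and $T=\pi_0Z=\coprod_HG/H\times\pi_0K_H$. Let $\cI(\RR^n,V)$ be the space of linear isometric embeddings, and put
\[
 C(V)=\coprod_{n\geq0}\cI(\RR^n,V)\times_{\Sigma_n}Z^n .
\]
A point of $C(V)$ is a pair $(A,\lambda)$, where $A\subseteq V$ is a finite orthonormal set and $\lambda:A\to Z$ is a function.

The spectrum $(F_1S^1)^{\wedge n}$ is free on $S^n$ in level $\RR^n$. Away from the basepoint, its $V$-th space consists of the triples $(\phi,v,s)$ with $\phi\in\cI(\RR^n,V)$, $v\perp\phi(\RR^n)$ and $s\in\RR^n$. The rule $(\phi,v,s)\mapsto(v+\phi(s),\phi)$ identifies this space with $S^V\wedge\cI(\RR^n,V)_+$, where $\Sigma_n$ acts on the second factor only. Therefore
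\begin{equation}\label{eq:frames}
 \CC[K](V)\cong S^V\wedge C(V)_+ .
\end{equation}
In these terms the structure maps come from the inclusions $C(V)\subseteq C(V\oplus W)$, and the multiplication comes from the union maps $C(V)\times C(W)\to C(V\oplus W)$. The canonical $G$-map $u:Z\to\Omega\CC[K](\RR)$ sends $z$ to the loop $s\mapsto s\wedge(\{1\},z)$.

The diagonal is cofinal among pairs $(V,W)$ of finite dimensional subrepresentations of the universe, so \eqref{eq:frames} gives
\[
 \upi_q\CC[K]\cong\colim_W\upi_q\Sigma^\infty C(W)_+ .
\]
In particular $\CC[K]$ is connective, and hence so is $PK$.

A point $(A,\lambda)$ of $C(W)$ is $L$-fixed exactly when $A$ is $L$-invariant and $\lambda$ is an $L$-map. Let $\bar\lambda:A\to T$ be the induced map to components, and define
\[
 \chi:\pi_0^H\CC[K]\to\TT(\pi_0K)(G/H),\qquad t_L^H[A,\lambda]\mapsto t_L^H\,m(A,\bar\lambda).
\]

\emph{The map $\chi$ is well defined.} The formula is invariant under conjugation by $H$ and under enlarging $W$, so we need only check that it is constant along a path in $C(W)^L$. Since $\Sigma_n$ acts freely on $\cI(\RR^n,W)$, the path lifts to a path of labelled ordered frames $(a_i(t),z_i(t))_{1\leq i\leq n}$. The permutation by which an element of $L$ acts on the vectors $a_i(t)$ is continuous in $t$, hence constant. The component of $z_i(t)$ is constant too. So $a_i(0)\mapsto a_i(1)$ is an isomorphism of $L$-sets over $T$, and the two monomials agree.

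\emph{The map $\chi$ is surjective.} Any finite $L$-set $A$ is an invariant orthonormal subset of the permutation representation $\RR[G\times_LA]$, which embeds in the universe. Any $L$-map $A\to T$ lifts to $Z$, since choosing a point in each component of each $K_H$ gives a $G$-section of $Z\to T$. Now apply Lemma~\ref{lem:span}.

\emph{The composite $\psi\chi$ is the identity.} Let $(A,\lambda)\in C(W)^L$. The element $\psi(x_{\bar\lambda})$ is represented by $u\lambda$. By \eqref{eq:norm} and the description of the multiplication, its norm $\psi(m(A,\bar\lambda))$ is represented by
\[
 S^{\RR^A}\to S^{\RR^A}\wedge C(\RR^A)_+,\qquad v\mapsto v\wedge c,
\]
where $c$ is the standard basis of $\RR^A$ labelled by $\lambda$. The inclusion of $A$ in $W$ extends to an $L$-equivariant isometric embedding $\RR^A\to W$, which carries $c$ to $(A,\lambda)$. Suspending along this embedding shows that $\psi(m(A,\bar\lambda))=[A,\lambda]$. The claim follows because $\psi$ commutes with transfers.

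Thus $\chi$ is bijective, and $\psi$ is its inverse.
\end{proof}

For $X\in\cA$ and a Tambara functor $\uR$, call a map $UX\to\uR$ in $\cS$ \emph{admissible} if the induced map $\upi_0X\to\uR$ is a map of Tambara functors. This property is preserved by precomposition with $U$ of a ring map. The theorem says that \emph{every map $K\to\uR$ extends along $\eta$ to a unique admissible map $MK\to\uR$}.

\begin{cor}\label{cor:algebra}
Each Tambara functor $\uR$ is an $M$-algebra, functorially in $\uR$, and its action $a:M\uR\to\uR$ is admissible. Every admissible map $UX\to\uR$ is a map of $M$-algebras.
\end{cor}

\begin{proof}
Let $a$ be the admissible extension of the identity of $\uR$. For any admissible $g:UX\to\uR$ we have
\[
 a\circ Mg=g\circ U\epsilon:MUX\to\uR,
\]
since both sides are admissible extensions of $g$. For $X=P\uR$ and $g=a$ this is the associativity of $a$. For general $g$ it then says that $g$ is a map of algebras. Finally, if $\varphi:\uR\to\uR'$ is a map of Tambara functors, then $\varphi\circ a$ and $a'\circ M\varphi$ are both admissible extensions of $\varphi$, so they agree.
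\end{proof}

\section{The Bar Construction}\label{sec:bar}

Let $K$ be an $M$-algebra with action $a$. Its bar construction is the simplicial ring
\[
 B_nK=PM^nK.
\]
The face $d_0$ is induced by $\epsilon:PUP\to P$, the inner faces by the multiplication of $M$, and the last face by $a$. The degeneracies insert $\eta$. Let $BK$ be the geometric realization of the underlying simplicial spectrum. Realization commutes with smash products, so $B$ is a functor from $M$-algebras to $comm_G$. The inclusion of zero-simplices is a natural ring map $\iota:PK\to BK$.

\begin{lem}\label{lem:ss}
There is a convergent first quadrant spectral sequence
\[
 E^2_{p,q}=H_p(\upi_qB_\bullet K)\Longrightarrow\upi_{p+q}BK,
\]
whose edge map $E^2_{0,q}\to\upi_qBK$ is induced by $\iota$. In particular $BK$ is connective.
\end{lem}

\begin{proof}
The unit $\eta$ of any $M$-algebra is split by the action. Each degeneracy is therefore $P$ of a split monomorphism, hence a cofibration between cofibrant rings. By (c), the degeneracies of the simplicial space $(B_\bullet K)(V)^H$ are based cofibrations of well based spaces. Such maps are closed cofibrations in the unbased sense~\cite{Stm}, so this simplicial space is \emph{good}.

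For a good simplicial space, the projection from the fat realization (formed using the faces only) to the ordinary one is a homotopy equivalence \cite[Proposition~A.1]{Seg}. As our spaces are well based, we may also collapse the contractible fat realization of the basepoint. Both realizations commute with fixed points, so $BK$ is level equivalent to the based fat realization of $B_\bullet K$. The skeletal filtration of the latter has quotients $S^p\wedge B_pK$, and gives the usual spectral sequence with $E^1_{p,q}=\upi_qB_pK$ and $d^1=\sum(-1)^id_i$. These groups vanish for $q<0$ by Theorem~\ref{thm:free}.
\end{proof}

The augmented simplicial object $UB_\bullet K=M^{\bullet+1}K\to K$ has an extra degeneracy, given by $\eta$. This does not preserve basepoints, so we use free homotopy classes, in the spirit of \cite[Appendix~B]{BF}. For $K\in\cS$, put $\Pi_0K=\pi_0K$, and for $q>0$ let $\Pi_qK$ be the family of sets of unbased homotopy classes of maps $S^q\to|K_H|$. For a ring $X$, put
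\[
 \Pi_0X=\upi_0X,\qquad \Pi_qX=\upi_0X\times\upi_qX\quad(q>0).
\]
In both cases there is a natural projection $\Pi_q\to\Pi_0$. In a loop space, translation identifies each component with that of the basepoint, and the fundamental group acts trivially on all homotopy groups. Hence $\Pi_qUX\cong\Pi_qX$, naturally in the fibrant ring $X$.

\begin{prop}\label{prop:bar}
For each $M$-algebra $K$ and each $q\geq0$, the maps
\[
 \Pi_qBK\xleftarrow{\ \iota_*\ }\Pi_qPK\cong\Pi_qMK\xrightarrow{\ a_*\ }\Pi_qK
\]
are surjections with the same fibers. They therefore define bijections $\beta_q:\Pi_qBK\to\Pi_qK$, natural in $K$ and compatible with the projections to $\Pi_0$.
\end{prop}

\begin{proof}
Fix a subgroup and suppress it from the notation. Applying $\Pi_q$ to $M^{\bullet+1}K\to K$ gives an augmented simplicial set $\Pi_qB_\bullet K\to\Pi_qK$ with an extra degeneracy. So $\Pi_qB_\bullet K$ is homotopy equivalent, by the augmentation, to the discrete set $\Pi_qK$.

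But $\Pi_qB_\bullet K$ is a simplicial abelian group, so its homotopy groups are the homology groups of its chain complex. It follows that $H_p(\Pi_qB_\bullet K)=0$ for $p>0$, and that $a_*$ identifies $H_0(\Pi_qB_\bullet K)$ with $\Pi_qK$. Since $\upi_q$ is a direct summand of $\Pi_q$, the spectral sequence of Lemma~\ref{lem:ss} is concentrated on the line $p=0$. Hence $\iota_*$ identifies $H_0(\Pi_qB_\bullet K)$ with $\Pi_qBK$.
\end{proof}

\section{The Main Theorems}\label{sec:main}

It remains to apply Proposition~\ref{prop:bar} to our two kinds of $M$-algebras: first to Tambara functors, and then to the families $UX$.

\begin{thm}\label{thm:realize}
For each Tambara functor $\uR$, the ring $B\uR$ is Eilenberg MacLane, and $\beta_0:\upi_0B\uR\to\uR$ is a natural isomorphism of Tambara functors. Consequently there is a functor $EM:Tamb(G)\to comm_G$ with $\upi_0\circ EM\cong\mathrm{id}$ whose values are cofibrant, fibrant and Eilenberg MacLane.
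\end{thm}

\begin{proof}
By Corollary~\ref{cor:algebra} and Lemma~\ref{lem:ss}, $\uR\mapsto B\uR$ is a functor to connective rings. Since $\uR$ is discrete, the projection $\Pi_q\uR\to\Pi_0\uR$ is bijective. By Proposition~\ref{prop:bar} the same holds for $\upi_0B\uR\times\upi_qB\uR\to\upi_0B\uR$ when $q>0$, and so $\upi_qB\uR=0$. The two surjections
\[
 \upi_0B\uR\xleftarrow{\ \iota_*\ }\upi_0P\uR\xrightarrow{\ a_*\ }\uR
\]
are maps of Tambara functors, because $\iota$ is a ring map and $a$ is admissible. Hence the bijection $\beta_0$ is an isomorphism of Tambara functors. To obtain $EM$, follow $B$ by a functorial cofibrant replacement and then by $Q$.
\end{proof}

\begin{thm}\label{thm:maps}
For a connective ring $X$ and an Eilenberg MacLane ring $E$, the map
\[
 \upi_0:\Hom_{Ho(comm_G)}(X,E)\to\Hom_{Tamb(G)}(\upi_0X,\upi_0E)
\]
is bijective.
\end{thm}

\begin{proof}
Let $Y\in\cA$ be connective. The counit $\epsilon:PUY\to Y$ is an augmentation of $B_\bullet UY$, and so gives a natural ring map $e:BUY\to Y$ with $e\iota=\epsilon$. The action on $UY$ is $U\epsilon$, so $\Pi_q(e)$ is the bijection $\beta_q$ of Proposition~\ref{prop:bar}. As both rings are connective, $e$ is a weak equivalence. Moreover, the projection $p:UY\to\upi_0Y$ is admissible, hence a map of $M$-algebras.

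Take $Y=QX$ and identify $\upi_0QX$ with $\upi_0X$. We obtain a natural chain of ring maps
\[
 X\xrightarrow{\ \sim\ }QX\xleftarrow[\ \sim\ ]{\ e\ }BUQX\xrightarrow{\ Bp\ }B\upi_0X,
\]
which defines a morphism $\tau_X:X\to B\upi_0X$ in $Ho(comm_G)$. Any morphism in $Ho(comm_G)$ between connective rings is represented by a zigzag of ring maps through connective rings, so $\tau$ is natural for all such morphisms. Naturality of $\beta_0$ with respect to $p$ gives $\upi_0\tau_X=\beta_0^{-1}$. In particular $\tau_E$ is invertible, since its source and target are Eilenberg MacLane.

Given a map of Tambara functors $\varphi:\upi_0X\to\upi_0E$, put
\[
 f_\varphi=\tau_E^{-1}\circ B\varphi\circ\tau_X .
\]
Naturality of $\beta_0$ shows that $\upi_0f_\varphi=\varphi$. Naturality of $\tau$ shows that any $f:X\to E$ with $\upi_0f=\varphi$ equals $f_\varphi$.
\end{proof}

\begin{thm}\label{thm:equiv}
The functor $\upi_0$ is an equivalence from the full subcategory of Eilenberg MacLane rings in $Ho(comm_G)$ to $Tamb(G)$, with inverse $B$.
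\end{thm}

\begin{proof}
It is fully faithful by Theorem~\ref{thm:maps}, and $\upi_0\circ B\cong\mathrm{id}$ by Theorem~\ref{thm:realize}.
\end{proof}

\end{document}
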